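\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\EXP}{\operatorname{\mathsf{E}}}
\newcommand{\PR}{\operatorname{\mathsf{P}}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ok}{\overline{\kappa}}
\newcommand{\ox}{\overline{x}}
\newcommand{\ux}{\underline{x}}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\eop}{\mbox{}\hfill$\Box$\medskip}

\begin{document}

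\title{Competitive Equilibrium with Costly Reversible Investment
and Heterogeneous Producers: Two-Variable Decision Rules and
Hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We solve a continuous-time competitive equilibrium model in which a
continuum of producers can both buy and sell capacity in response to a
common demand shock. The producers differ in their technologies,
discount rates, purchase prices and resale prices, and the state of the
economy is the whole profile of their capacities. Under a condition on
returns to scale, we construct an equilibrium in which every producer
keeps its capacity between two barriers that depend only on current
demand and the current price. The barriers are given by the unique
solution to a deterministic system of Volterra equations. The price is a
hysteresis functional of demand, obtained by solving one scalar equation
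for each past extremum of demand that has not since been overtaken. The
equilibrium is unique if the producers share a discount rate. We also
show that the myopic rule for irreversible investment ceases to be
optimal as soon as a positive mass of competitors can resell.
\end{abstract}

\section{Introduction}

We study an industry in which a continuum of price-taking producers
supplies a non-durable good whose demand is driven by a geometric
Brownian motion. A producer can buy capacity at one price and sell it at
a lower one. Both prices vary across the industry, as do technologies
and discount rates. The price of the good clears the market at all times.

Kardaras, Pavlis and Zervos~\cite{KPZ} introduced this model without
resale and found an equilibrium in closed form. In their equilibrium,
investment takes place only at record highs of demand, so the running
maximum summarises the past. Resale changes the nature of the problem.
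Flexible producers now contract and expand while less flexible ones
wait, and they move the price that the latter have to forecast. The
state variable is the whole profile of capacities, which evolves with
the common shock. Equilibria with such a state are usually computed by
approximation, following Krusell and Smith~\cite{KS}.

Costly reversibility for a single producer was analysed by Abel and
Eberly~\cite{AE}, and in increasing generality by Merhi and
Zervos~\cite{MZ}, Federico and Pham~\cite{FP} and Jeon, Kim, Park and
Reppen~\cite{JKPR}. Eberly and Van Mieghem~\cite{EVM} observed that the
factors of a single firm can be ranked by flexibility. In equilibrium,
Leahy~\cite{L} discovered that identical competitive firms may act
myopically, as if the industry's capacity were to stay constant (see
also Baldursson and Karatzas~\cite{BK}). The rule derived in~\cite{KPZ}
is myopic in this sense. Dixit~\cite{D} treated entry and exit by firms
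that are ranked by one cost parameter, so that the number of active
firms serves as the state.

Among mean-field models with singular controls, the partially reversible
game of Cao and Guo~\cite{CG} is solved explicitly, but its firms
interact through a long-run distribution. Amato, Cannerozzi and
Ferrari~\cite{ACF} characterise the free boundary of a finite-horizon
problem with monotone controls and no common noise. The existence theory
of Dianetti, Ferrari, Fischer and Nendel~\cite{DFFN} allows for common
noise but relies on strategic complementarity, whereas capacities are
substitutes here. Federico, Ferrari, Riedel and R\"ockner~\cite{FFRR}
study infinite-dimensional problems with monotone controls.

A separate literature argues that heterogeneous sunk costs should make
aggregate supply behave like the Preisach model of magnetism, which
remembers the non-dominated extrema of its input (see Cross~\cite{C} and
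Piscitelli, Grinfeld, Lamba and Cross~\cite{PGLC}). In the models of this
kind that we know of, the firms' thresholds are not derived from correct
forecasts of an endogenous price.

We prove that this form of memory does arise in a rational expectations
equilibrium. We also prove that the producers have no need to track it.
Each of them optimally keeps its capacity between two barriers that are
functions of current demand and the current price alone. As far as we are
aware, this is the first exact solution of a competitive equilibrium
with aggregate uncertainty and a continuum of degrees of reversibility.
Since discount rates may differ, existence cannot be obtained from the
usual social planner's problem.

The key observation is that a producer who has just traded has to
forecast prices only until it trades again. Until then, demand moves
within a closed hysteresis loop, and only more flexible producers act.
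The equilibrium can therefore be built by induction on the width of the
loops. We carry out the induction on a lattice and pass to the limit. The
coding of a path by its surviving extrema is standard in hysteresis
theory (see Brokate and Sprekels~\cite{BS}), and we verify optimality by
first-order conditions in the manner of Bank and Riedel~\cite{BR}. The
restrictions under which we work are discussed in Remark~\ref{rem:scope}.

\section{The producers' objectives and market clearing}
\label{sec:model}

We work on a filtered probability space $(\Omega,\fcal,(\fcal_t),\PR)$
that satisfies the usual conditions and carries an $(\fcal_t)$-Brownian
motion $W$. The producers are indexed by a non-atomic $\sigma$-finite
measure space $(I,\ical,\iota)$. Throughout, ``increasing'' and
``decreasing'' are meant in the weak sense.

Production and demand are as in~\cite[Section~2]{KPZ}. If producer~$i$
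has capacity $C$ and the good's price is $P$, then it produces at the
rate $(1+\beta)\lambda_iC^{\alpha_i}P^\beta$ and earns the operating
profit $\lambda_iC^{\alpha_i}P^{1+\beta}$, where $\beta,\lambda_i>0$ and
$\alpha_i\in\,]0,1[$. A unit of capacity costs $\lambda_ik_i$. In
contrast to~\cite{KPZ}, it can be sold for $\lambda_i\ell_i$, where
$0\le\ell_i<k_i$. We write a capacity process as $C=c_i+C^+-C^-$, where
$c_i=C(0-)$ and $C^\pm$ are the cumulative purchases and sales. After
division by $\lambda_i$, the producer's performance index is
\begin{equation}
J^{(i)}(C\mid P)=\EXP\biggl[\int_0^\infty e^{-r_it}C_t^{\alpha_i}
P_t^{1+\beta}\,\di t-\int_{[0,\infty[}e^{-r_it}
\bigl(k_i\,\di C_t^+-\ell_i\,\di C_t^-\bigr)\biggr]. \label{J}
\end{equation}
A producer with $\ell_i=0$ gains nothing by selling, so its investment
is irreversible.

Demand equals $D_tP_t^{-\delta}$, where $\delta>1$ and $D$ is a geometric
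Brownian motion. We set $\gamma=(1+\beta)/(\delta+\beta)\in\,]0,1[$ and
$X=D^\gamma$, so that
\[
\di X_t=\mu X_t\,\di t+\sigma X_t\,\di W_t
\]
for constants $\mu\in\bbr$, $\sigma>0$ and $X_0>0$. We also define
\[
x_t=\ln X_t,\quad \kappa_i=\frac{\alpha_i}{1-\alpha_i},\quad
Z_i=C_i^{\alpha_i}\quad\text{and}\quad
\nu(\di i)=(1+\beta)\lambda_i\,\iota(\di i).
\]
Supply then equals demand if and only if
\begin{equation}
S_t:=P_t^{1+\beta}=X_tY_t^{-\gamma},\quad\text{where}\quad
Y_t=\int_IZ_i(t)\,\nu(\di i). \label{clear}
\end{equation}
In particular, observing $(x_t,Y_t)$ is equivalent to observing
$(D_t,P_t)$. For brevity, we refer to $Y$ as the supply and to $S$ as the
price.

\section{Competitive equilibrium with costly reversibility}
\label{sec:equil}

Given $r>0$, we denote by $m_r<0<n_r$ the roots of
$\frac12\sigma^2n^2+(\mu-\frac12\sigma^2)n-r=0$. We let
$\rcal=[\inf_ir_i,\sup_ir_i]$, $\oa=\sup_i\alpha_i$ and
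$\ok=\oa/(1-\oa)$.

\begin{ass} \label{A1} {\rm
The producers' parameters are $\ical$-measurable and $0<\nu(I)<\infty$.
The $\alpha_i$ lie in a compact subset of $]0,1[$, and $\oa$ is also
their essential supremum. The $r_i$ and $k_i$ lie in a compact subset of
$]0,\infty[$, and $\sup_i\ell_i/k_i<1$. The $c_i\ge0$ are bounded, and
$c_i=0$ whenever $\ell_i>0$. Finally,
\begin{equation}
n_r>\frac{1}{1-\oa+\oa\gamma}=\frac{1+\ok}{1+\gamma\ok}
\quad\text{for all }r\in\rcal. \label{growth}
\end{equation}
} \end{ass}

\noindent
Condition (\ref{growth}) makes profits finite. It implies that $n_r>1$,
namely, $r>\mu$.

\begin{ass} \label{A2} {\rm
Either (a) $\oa\le1/(1+\gamma)$, or (b) $\alpha_i=\oa$ for all $i\in I$.
} \end{ass}

\noindent
Case (a) is equivalent to $\gamma\ok\le1$, and it holds for all values of
$\beta$ and $\delta$ if $\oa\le\frac12$. In case (b), the common exponent
can be any number in $]0,1[$.

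\begin{de} \label{de:equil} {\rm
The family $\acal_i$ of admissible strategies of producer~$i$ consists of
all adapted c\`adl\`ag processes $C\ge0$ of finite variation such that
$C(0-)=c_i$ and $\EXP\int_{[0,\infty[}e^{-r_it}\,\di C_t^+<\infty$. A
competitive equilibrium consists of a strictly positive progressive
process $P$ and strategies $C_i\in\acal_i$, jointly measurable in
$(\omega,t,i)$, such that (\ref{clear}) holds $\PR\otimes\di t$-a.e.\ and
\[
J^{(i)}(C_i\mid P)=\sup_{C\in\acal_i}J^{(i)}(C\mid P)<\infty
\quad\text{for all }i\in I.
\]
} \end{de}

\noindent
Both $C$ and $C^-$ are dominated by $c_i+C^+$. Therefore, every
$C\in\acal_i$ satisfies
$\EXP\int_{[0,\infty[}e^{-r_it}(C_t\,\di t+\di C_t^-)<\infty$, and
(\ref{J}) is well-defined.

\section{The main result: an equilibrium with two-variable decision rules}
\label{sec:main}

For $r\in\rcal$ and $w>0$, we define
\begin{align*}
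a_r^+(w)&=\frac{n_r-m_r}{e^{-m_rw}-e^{-n_rw}}, &
a_r^-(w)&=\frac{n_r-m_r}{e^{n_rw}-e^{m_rw}},\\
b_r^+(w)&=\frac{\di}{\di w}\ln\bigl(e^{n_rw}-e^{m_rw}\bigr), &
b_r^-(w)&=\frac{\di}{\di w}\ln\bigl(e^{-m_rw}-e^{-n_rw}\bigr),\\
f_r^+(w)&=\frac{b_r^+(w)-1-e^{-w}a_r^+(w)}{r-\mu}, &
f_r^-(w)&=\frac{b_r^-(w)+1-e^{w}a_r^-(w)}{r-\mu}.
\end{align*}
These functions are strictly positive and $b_r^+>a_r^+$. Since
$b_r^-(w)/a_r^-(w)\to1$ as $w\downarrow0$, uniformly in $r\in\rcal$, we
can fix $w_0>0$ such that
\begin{equation}
\ell_ib_{r_i}^-(w)\le k_ia_{r_i}^-(w)\quad\text{for all }w\le3w_0
\text{ and }i\in I. \label{w0}
\end{equation}

To motivate the next problem, suppose that log-demand travels back and
forth between $x-w$ and $x$, and that supply takes the values $y^-$ and
$y^+$ at these two ends. A producer who trades during this cycle has
$Z_i=U_i$ at the upper end and $Z_i=L_i<U_i$ at the lower end, while the
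other producers stay put. This gives the balance equation
(\ref{balance}). The levels $U_i$ and $L_i$ are determined by the
discounted prices $F^+$ and $F^-$ collected during excursions from the
two ends. Such excursions are made up of narrower cycles, which gives
(\ref{volt+}) and (\ref{volt-}).

\begin{problem} \label{VP}
Determine continuous functions
$\eta^\pm:\bbr\times[w_0,\infty[\,\to\,]0,\infty[$ that are increasing in
$w$, and strictly positive functions $F_r^\pm$ on
\[
\dcal^\pm=\bigl\{(x,y,w)\mid\ w\ge w_0\text{ and }y\ge\eta^\pm(x,w)\bigr\}
\]
that are jointly continuous in $r\in\rcal$ and $(x,y,w)$, such that the
conditions below hold with
\begin{align}
U_i(x,y,w)&=\max_{w_0\le u\le w}\biggl(\frac{\alpha_iF_{r_i}^+(x,y,u)}
{k_ib_{r_i}^+(u)-\ell_ia_{r_i}^+(u)}\biggr)^{\kappa_i}, \label{U}\\
L_i(x,y,w)&=\min_{w_0\le u\le w}\biggl(\frac{\alpha_iF_{r_i}^-(x,y,u)}
{(\ell_ib_{r_i}^-(u)-k_ia_{r_i}^-(u))^+}\biggr)^{\kappa_i}\in\,]0,\infty].
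\label{L}
\end{align}

\noindent {\rm (I)}
The functions $F_r^\pm$ are decreasing in $y$. The functions
$\ln(y^\gamma F_r^\pm)$ are bounded and Lipschitz in $y$, uniformly over
$r\in\rcal$ and over $(x,w)$ in compact sets.
\smallskip

\noindent {\rm (II)}
For each $(x,w)$, the equation
\begin{equation}
y^+-y^-=\int_I\bigl(U_i(x,y^+,w)-L_i(x-w,y^-,w)\bigr)^+\,\nu(\di i)
\label{balance}
\end{equation}
defines an increasing bijection between $[\eta^+(x,w),\infty[$ and
$[\eta^-(x-w,w),\infty[$, which we write as $y^-=y^\downarrow(x,y^+,w)$
and $y^+=y^\uparrow(x-w,y^-,w)$.
\smallskip

\noindent {\rm (III)}
On $\dcal^+$ and $\dcal^-$, respectively,
\begin{align}
F_r^+(x,y,w)&=e^xy^{-\gamma}f_r^+(w_0)+\int_{w_0}^wa_r^+(u)\,
F_r^-\bigl(x-u,y^\downarrow(x,y,u),u\bigr)\,\di u, \label{volt+}\\
F_r^-(x,y,w)&=e^xy^{-\gamma}f_r^-(w_0)+\int_{w_0}^wa_r^-(u)\,
F_r^+\bigl(x+u,y^\uparrow(x,y,u),u\bigr)\,\di u. \label{volt-}
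\end{align}

\noindent {\rm (IV)}
$\eta^+(x,w)=\int_IU_i\bigl(x,\eta^+(x,w),w\bigr)\,\nu(\di i)$.
\end{problem}

Given a solution to this problem, we set $\eta(x)=\sup_w\eta^+(x,w)$. For
$y\ge\eta(x)$, we define the investment and disinvestment barriers
\begin{equation}
\Psi_i(x,y)=\sup_{w:\,(x,y,w)\in\dcal^+}U_i(x,y,w)\quad\text{and}\quad
\Phi_i(x,y)=\inf_{w:\,(x,y,w)\in\dcal^-}L_i(x,y,w), \label{barriers}
\end{equation}
with $\inf\emptyset=\infty$. Both are decreasing in $y$.

We also need the surviving extrema of demand at a given time $t>0$. Let
$t_0$ be the last time at which $x$ attains its maximum over $[0,t]$. For
$n\ge1$, let $t_n$ be the last time at which $x$ attains its minimum (if
$n$ is odd) or its maximum (if $n$ is even) over $[t_{n-1},t]$. We write
\begin{equation}
\xi_n=x_{t_n}\ \text{ for }n\ge0\quad\text{and}\quad
w_n=|\xi_n-\xi_{n-1}|\ \text{ for }n\ge1. \label{extrema}
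\end{equation}
The sequence $(w_n)_{n\ge1}$ decreases to $0$ because $x$ is continuous.

The following theorem is our main result. Its proof is completed in
Section~\ref{sec:proof}.

\begin{thm} \label{thm:main}
Under Assumptions~\ref{A1} and~\ref{A2}, the following statements hold.
\smallskip

\noindent {\rm (I)}
Problem~\ref{VP} has a unique solution, and $\eta$ is finite.
\smallskip

\noindent {\rm (II)}
There exists a competitive equilibrium $(P^\star,\{C_i^\star\})$ that is
continuous on $[0,\infty[$ and adapted to the augmented filtration of
$X$. It satisfies $Y_t^\star\ge\eta(x_t)$ and
\begin{equation}
\Psi_i(x_t,Y_t^\star)\le Z_i^\star(t)\le\Phi_i(x_t,Y_t^\star)
\quad\text{for all }t\ge0\text{ and }i\in I. \label{band}
\end{equation}
Producer~$i$ buys only when the first inequality is an equality, and
sells only when the second one is.
\smallskip

\noindent {\rm (III)}
Fix $t>0$ and let $z_{i,-1}=c_i^{\alpha_i}$. Almost surely, the equations
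\begin{equation}
z_{i,n}=\begin{cases}z_{i,n-1}\vee\Psi_i(\xi_n,y_n),&n\text{ even},\\
z_{i,n-1}\wedge\Phi_i(\xi_n,y_n),&n\text{ odd},\end{cases}
\qquad y_n=\int_Iz_{i,n}\,\nu(\di i), \label{recursion}
\end{equation}
successively determine unique numbers $y_n\ge\eta(\xi_n)$, $n\ge0$.
Furthermore, $Y_t^\star=y_n$ and $Z_i^\star(t)=z_{i,n}$ for all $n\ge1$
such that $w_n<2w_0$.
\smallskip

\noindent {\rm (IV)}
If $\ell_i=0$ and $y\ge\eta(x)$, then
\begin{equation}
\Psi_i(x,y)\ge\biggl(\frac{\alpha_i(n_{r_i}-1)}{(r_i-\mu)n_{r_i}k_i}\,
e^xy^{-\gamma}\biggr)^{\kappa_i}. \label{myopic}
\end{equation}
Equality holds if $\iota(\ell>0)=0$. Otherwise, the inequality is strict
at every $(x,y)$.
\smallskip

\noindent {\rm (V)}
If the $r_i$ are all equal, then the competitive equilibrium is unique up
to $\PR\otimes\di t$-null sets.
\end{thm}

\begin{rem} {\rm
The right-hand side of (\ref{myopic}) is the rule derived in~\cite{KPZ},
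expressed in terms of $C_i^{\alpha_i}$, so we recover the equilibrium of
that paper when nobody can resell. Part~(IV) shows that this rule is not
robust to the presence of flexible competitors. Their sales support the
price in a downturn, and an irreversible producer responds by investing
at strictly lower prices.
} \end{rem}

\begin{rem} \label{rem:scope} {\rm
Producers who can resell start with no capacity. The theorem therefore
covers the profiles of capacities that are generated by a demand history,
but not arbitrary ones. Assumption~\ref{A2} is used only to prove
Theorem~\ref{thm:order}.(II), and we do not know how far it can be
weakened. We do not prove that the equilibrium is unique when discount
rates differ.
} \end{rem}

\section{A single producer facing lattice prices with memory}
\label{sec:single}

Fix a small $\eps\in\,]0,w_0/2]$. Let $\tau_0=0$ and
$\tau_{n+1}=\inf\{t>\tau_n\mid|x_t-x_{\tau_n}|=\eps\}$, and let
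$x_t^\eps=x_{\tau_n}$ for $t\in[\tau_n,\tau_{n+1}[$. Thus, $x^\eps$ is a
random walk on $x_0+\eps\mathbb{Z}$ and $|x^\eps-x|\le\eps$. In this
section, we consider one producer and we drop the index $i$.

A {\em word\/} of order $j\ge0$ is an element $\pi$ of $\{+,-\}^j$. The
{\em top\/} word $\top$ consists of pluses and the {\em bottom\/} word
$\bot$ consists of minuses. An up move of the walk changes the last minus
of $\pi$ to a plus, giving the word $\pi^\uparrow$. A down move changes
the last plus to a minus, giving $\pi^\downarrow$. The moves
$\top^\uparrow$ and $\bot^\downarrow$ are exits.

\begin{de} {\rm
A {\em table\/} $A$ of order $j$ consists of a lattice point $\ux$ and a
supply $Y_A(\pi)>0$ for each word $\pi$ of order $j$. The level and the
price of $\pi$ are
\[
x_A(\pi)=\ux+\eps\,\#\{\text{pluses in }\pi\}\quad\text{and}\quad
S_A(\pi)=e^{x_A(\pi)}Y_A^{-\gamma}(\pi).
\]
The table's {\em window\/} is $[\ux,\ux+j\eps]$ and its {\em width\/} is
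$j\eps$. The words with a given prefix $\rho$, which may be empty, form
the {\em subtable\/} $A^\rho$. We call $A^+$ and $A^-$ the upper and lower
{\em halves\/} of $A$. A subtable is {\em top-aligned\/} if it contains
$\top$, and {\em bottom-aligned\/} if it contains $\bot$. A table is
{\em ordered\/} if changing any one minus to a plus never lowers the
price.
} \end{de}

\noindent
We will repeatedly use two facts. First, the word stays in a subtable for
as long as the walk stays in that subtable's window. Second, every up move
within $A$ leads from the top of $B^-$ to the top of $B$, for some
subtable $B$, and every down move leads from the bottom of some $B^+$ to
the bottom of $B$.

Let $p^\pm=\EXP[e^{-r\tau_1};\,x_{\tau_1}=x_0\pm\eps]$ and
$p^0=\EXP\int_0^{\tau_1}e^{-rt}\,\di t$. For $z\in\,]0,\infty[$, we denote
by $V_A^z$ the solution to
\begin{equation}
V(\pi)=p^0\alpha z^{-1/\kappa}S_A(\pi)+p^+V(\pi^\uparrow)
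+p^-V(\pi^\downarrow) \label{V}
\end{equation}
with exit values $V(\top^\uparrow)=k$ and $V(\bot^\downarrow)=\ell$. This
is the marginal value of capacity to a producer who holds $Z=z$ inside
the table, buys at an upward exit and sells at a downward one. Since
$p^++p^-<1$, the solution is unique, and it is increasing in the source
term and in the exit values. It has the form
$V_A^z=\alpha z^{-1/\kappa}G_A+H_A$, where $G_A$ is the expected discounted
integral of the price up to the exit time and $H_A$ is the expected
discounted exit value. We define
\begin{equation}
z^+(A)=\biggl(\frac{\alpha G_A(\top)}{k-H_A(\top)}\biggr)^\kappa
\quad\text{and}\quad
z^-(A)=\biggl(\frac{\alpha G_A(\bot)}{(\ell-H_A(\bot))^+}\biggr)^\kappa.
\label{zpm}
\end{equation}
Then $V_A^z(\top)\le k$ if and only if $z\ge z^+(A)$, and
$V_A^z(\bot)\ge\ell$ if and only if $z\le z^-(A)$. We also define
\[
U(A)=\max_{B\text{ top-aligned}}z^+(B)\quad\text{and}\quad
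L(A)=\min_{B\text{ bottom-aligned}}z^-(B).
\]
For a given order, these four quantities depend only on the prices $S_A$.
They are continuous, increasing and homogeneous of degree $\kappa$ in
$S_A$. Furthermore,
\begin{equation}
z^-(A)=L(A)=\infty\quad\text{if }\ell=0\text{ or }A\text{ has width }
w\le2w_0. \label{narrow}
\end{equation}
To see the second case, note that $H_A$ is the restriction to the lattice
of the solution $H\ge0$ to
$\frac12\sigma^2H''+(\mu-\frac12\sigma^2)H'=rH$ on an interval of length
$w+2\eps$ with boundary values $\ell$ and $k$. Its derivative at the left
endpoint is $(ka_r^--\ell b_r^-)(w+2\eps)$, which is non-negative by
(\ref{w0}). The ODE then implies that $H$ is increasing, so $H\ge\ell$.

We say that the producer is {\em idle\/} on $A$ if $z^+(A)\le z^-(A)$, and
{\em active\/} on $A$ otherwise.

\begin{lem} \label{lem:idle}
Let $A$ be an ordered table.
\smallskip

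\noindent {\rm (I)}
If $z<\infty$ and $z^+(A)\le z\le z^-(A)$, then $\ell\le V_A^z\le k$ and
$z^+(B)\le z\le z^-(B)$ for every subtable $B$. In particular, a producer
who is idle on $A$ is idle on every subtable $B$, and
\[
U(B)\le U(A)=z^+(A)\le z^-(A)=L(A)\le L(B).
\]

\noindent {\rm (II)}
If the producer is active on $A$, then $U(A^+)=U(A)>L(A)=L(A^-)$.
\end{lem}
\pf
Write $V=V_A^z$. On a subtable $B$, this function solves (\ref{V}) with
certain exit values $k_B$ and $\ell_B$. Denote the top and bottom of $B$
by $\top_B$ and $\bot_B$, and call $B$ good if $V(\top_B)\le k_B$ and
$V(\bot_B)\ge\ell_B$. Under the hypothesis of (I), $A$ is good.

Let $B$ be good and of positive order. The exit values of $B^+$ are
$k_B$ and $V(\bot_B)$, while those of $B^-$ are $V(\top_B)$ and $\ell_B$.
The difference $V|_{B^+}-V|_{B^-}$ therefore solves an equation of the
form (\ref{V}) with the non-negative exit values $k_B-V(\top_B)$ and
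$V(\bot_B)-\ell_B$. Its source term is non-negative because $A$ is
ordered, so the difference is non-negative. Evaluating it at the top and
at the bottom shows that $B^-$ and $B^+$ are good. By induction, all
subtables are good.

For subtables of order $0$, this means that
$V(\pi^\downarrow)\le V(\pi)\le V(\pi^\uparrow)$. Iterating these
inequalities up to an exit gives $\ell\le V\le k$. For any subtable $B$,
the function $V_B^z-V$ solves the homogeneous equation with exit values
$k-k_B\ge0$ and $\ell-\ell_B\le0$, so it lies between these two numbers.
As $B$ is good, we obtain $V_B^z(\top)\le k$ and $V_B^z(\bot)\ge\ell$,
which proves (I).

In (II), $A$ has positive order by (\ref{narrow}). For $z=z^+(A)$, we
have $V_A^z(\top)=k$ and $V_A^z(\bot)<\ell$. Raising the lower exit value
of $A^+$ from $V_A^z(\bot)$ to $\ell$ gives $V_{A^+}^z(\top)>k$. Hence
$z^+(A^+)>z^+(A)$ and $U(A)=U(A^+)$. The choice $z=z^-(A)$ gives
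$L(A)=L(A^-)$ in the same way. Finally,
$U(A)\ge z^+(A)>z^-(A)\ge L(A)$.
\eop

The maximal subtables of an ordered table $A$ on which the producer is
idle partition the words of $A$. We call them the producer's {\em cells\/}.

\begin{de} {\rm
Given an ordered table $A$ and $z\in[0,\infty[$, the {\em response\/}
$Z_A^z$ is the following function of the word. If the producer is idle on
$A$, it is the constant $U(A)\vee(z\wedge L(A))$. Otherwise, it equals
$U(M)$ on each cell $M$ of the form $A^{\rho+}$, and $L(M)$ on each cell
$M$ of the form $A^{\rho-}$.
} \end{de}

\noindent
Responses are finite by Lemma~\ref{lem:idle}.(II).

\begin{lem} \label{lem:resp}
Let $Z=Z_A^z$ be a response on an ordered table $A$.
\smallskip

\noindent {\rm (I)}
The restriction of $Z$ to a subtable is a response on that subtable.
\smallskip

\noindent {\rm (II)}
If the producer is active on $A$, then $Z(\top)=U(A)$ and $Z(\bot)=L(A)$.
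In all cases, $Z_A^0(\top)=U(A)$,
\begin{equation}
Z(\top)=Z(\bot)\vee U(A)\quad\text{and}\quad Z(\bot)=Z(\top)\wedge L(A).
\label{ends}
\end{equation}
If $A$ has positive order, then
\begin{equation}
Z(\top)-Z(\bot)=\bigl(U(A)-L(A)\bigr)^+=\bigl(U(A^+)-L(A^-)\bigr)^+.
\label{swing}
\end{equation}

\noindent {\rm (III)}
If $A'$ is an ordered table of the same order, $S_{A'}\le\theta S_A$ and
$z'\le\theta^\kappa z$ for some $\theta>0$, then
$Z_{A'}^{z'}\le\theta^\kappa Z_A^z$.
\smallskip

\noindent {\rm (IV)}
Changing any one minus to a plus never lowers $Z$.
\end{lem}
\pf
If the producer is active on a subtable $B$, then the cells of $B$ are
cells of $A$. If it is idle on $B$, then $Z|_B$ is a constant, which lies
in $[U(B),L(B)]$ by Lemma~\ref{lem:idle}.(I). This proves (I). In the
active case, (II) follows by applying Lemma~\ref{lem:idle}.(II) to
successive aligned subtables until a cell is reached. In the idle case,
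it follows from Lemma~\ref{lem:idle}.(I).

In both cases, the restrictions of $Z_A^z$ to $A^+$ and $A^-$ are the
responses with the respective parameters
\begin{equation}
U(A)\vee\bigl(z\wedge L(A)\bigr)\quad\text{and}\quad
L(A)\wedge\bigl(z\vee U(A)\bigr). \label{params}
\end{equation}
Induction on the order now gives (III). The first parameter in
(\ref{params}) is at least as large as the second one, so (III) with
$\theta=1$ shows that $Z|_{A^+}\ge Z|_{A^-}$. Applying this to every
subtable gives (IV).
\eop

\section{Market-clearing loops}
\label{sec:loops}

We now restore the index $i$, and we abbreviate
$\int_I\ldots\nu(\di i)$ to $\int\ldots\di\nu$.

\begin{de} {\rm
Every table of order $0$ is a {\em loop\/}. A table $A$ of positive order
is a loop if $A^+$ and $A^-$ are loops and
\begin{equation}
Y_A(\top)-Y_A(\bot)=\int\bigl(U_i(A^+)-L_i(A^-)\bigr)^+\,\di\nu.
\label{loop}
\end{equation}
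In this case, we call $A^-$ the {\em partner\/} of $A^+$. The
{\em slack\/} of a loop is $q(A)=Y_A(\top)-\int U_i(A)\,\di\nu$. A loop is
{\em feasible\/} if $q(A)\ge0$.
} \end{de}

\begin{lem} \label{lem:loop}
For each window and each $y>0$, there is exactly one loop $A$ with that
window such that $Y_A(\top)=y$. For each word $\pi$, the map
$y\mapsto Y_A(\pi)$ is an increasing homeomorphism of $]0,\infty[$.
\end{lem}
\pf
We use induction on the order. Parametrise the loops on the window of
$A^+$ by their top supply $y^+$, and those on the window of $A^-$ by their
bottom supply $y^-$. Let $\Theta(y^+,y^-)$ be the left-hand side of
(\ref{loop}) minus its right-hand side. Larger supplies mean lower prices,
and hence lower $U_i$ and $L_i$. The function $\Theta$ is therefore
strictly increasing in $y^+$ and strictly decreasing in $y^-$. It is
continuous by dominated convergence, and $\Theta(y,y)\le0$. Furthermore,
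$\Theta\to\infty$ as $y^+\uparrow\infty$, while $\Theta\to y^+$ as
$y^-\downarrow0$ because $L_i(A^-)\to\infty$. The zero set of $\Theta$ is
thus the graph of an increasing bijection of $]0,\infty[$.
\eop

Consequently, a loop is determined by its order and by the level and the
supply of either of its ends, and every loop has a unique partner. On a
given window, the slack is continuous and strictly increasing in $y$, and
it takes each non-negative value once.

\begin{lem} \label{lem:clear}
If $A$ is an ordered loop and $i\mapsto z_i\ge0$ is bounded and
measurable, then $Y_A-\int Z_{i,A}^{z_i}\,\di\nu$ does not depend on the
word. In particular,
\begin{equation}
Y_A=q(A)+\int Z_{i,A}^0\,\di\nu. \label{Yq}
\end{equation}
\end{lem}
\pf
By induction and Lemma~\ref{lem:resp}.(I), the difference is constant on
each half. Its values at $\top$ and $\bot$ agree by (\ref{swing}) and
(\ref{loop}).
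\eop

The definition of a loop does not require prices to be ordered. The next
theorem, on which the construction rests, shows that feasibility implies
this property. Given a feasible loop $A$, we denote by $\widehat A$ the
loop with the same order and slack whose window lies $\eps$ lower.

\begin{thm} \label{thm:order}
Every feasible loop $A$ has the following properties.
\smallskip

\noindent {\rm (I)}
It is ordered, and all of its subtables are feasible loops.
\smallskip

\noindent {\rm (II)}
$S_{\widehat A}\le S_A$ and $Y_{\widehat A}\le Y_A$.
\smallskip

\noindent {\rm (III)}
For every prefix $\rho$, the supplies of the partner of $A^\rho$ are at
least those of $\widehat A^\rho$.
\end{thm}
\pf
Statement (I) is trivial for order $0$. We assume (I) for order $j$, prove
(II) and (III) for order $j$, and deduce (I) for order $j+1$. Let $A$ have
order $j$, so that $A$ and $\widehat A$ are both ordered, and write
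$Z_i=Z_{i,A}^0$ and $\widehat Z_i=Z_{i,\widehat A}^0$.

{\em Proof of (II) in case (a).}
By continuity, we may assume that $q(A)>0$. Suppose that
$\theta:=\max S_{\widehat A}/S_A>1$. Lemma~\ref{lem:resp}.(III) and
(\ref{Yq}) give $Y_{\widehat A}\le\theta^{\ok}Y_A$. Since
$\gamma\ok\le1$, it follows that
\[
S_A/S_{\widehat A}=e^\eps(Y_{\widehat A}/Y_A)^\gamma\le e^\eps\theta.
\]
Using the same two results again, we obtain
$Y_A<(e^\eps\theta)^{\ok}Y_{\widehat A}$, where the inequality is strict
because $q(A)>0$. Hence
$S_{\widehat A}/S_A=e^{-\eps}(Y_A/Y_{\widehat A})^\gamma<\theta$ at every
word, which is a contradiction.

{\em Proof of (II) in case (b).}
Let $\theta=e^{-\eps/(1+\gamma\ok)}$. Lower the window of $A$ by $\eps$
and multiply its supplies by $\theta^{\ok}$. This multiplies all prices by
$\theta$, and hence all $U_i$ and $L_i$ by $\theta^{\ok}$. The result is a
loop with slack $\theta^{\ok}q(A)\le q(A)$. The supplies of $\widehat A$
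are at least those of this loop, so $S_{\widehat A}\le\theta S_A$.

In either case, $\widehat Z_i\le Z_i$ by Lemma~\ref{lem:resp}.(III), and
(\ref{Yq}) gives $Y_{\widehat A}\le Y_A$.

{\em Proof of (III).}
By Lemma~\ref{lem:resp}, we have $Z_i(\rho\top)\ge U_i(A^\rho)$,
$\widehat Z_i(\rho\bot)\le L_i(\widehat A^\rho)$ and
$Z_i(\rho\top)\ge Z_i(\rho\bot)\ge\widehat Z_i(\rho\bot)$. Therefore,
(\ref{Yq}) implies that
\[
Y_A(\rho\top)-Y_{\widehat A}(\rho\bot)
=\int\bigl(Z_i(\rho\top)-\widehat Z_i(\rho\bot)\bigr)\,\di\nu
\ge\int\bigl(U_i(A^\rho)-L_i(\widehat A^\rho)\bigr)^+\,\di\nu.
\]
In other words, the function $\Theta$ in the proof of
Lemma~\ref{lem:loop} is non-negative at the pair
$(A^\rho,\widehat A^\rho)$. It vanishes when $\widehat A^\rho$ is replaced
by the partner of $A^\rho$, and it is strictly decreasing in its second
argument, so (III) follows.

{\em Proof of (I) for order $j+1$.}
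Let $N$ be a feasible loop of order $j+1$. Its upper half $A=N^+$ is
feasible because $U_i(A)\le U_i(N)$. By (III) with the empty prefix,
$Y_{N^-}\ge Y_{\widehat A}$. Hence $N^-$ is feasible and
$S_{N^-}\le S_{\widehat A}\le S_{N^+}$. Both halves satisfy (I) by the
induction hypothesis, and so does $N$.
\eop

By (\ref{Yq}) and Lemma~\ref{lem:resp}.(IV), the supply in a feasible loop
is also increasing in each letter. As $SY^\gamma=e^x$, we conclude that
\begin{equation}
\text{changing a minus to a plus multiplies $S$ and $Y^\gamma$ by factors
in }[1,e^\eps]. \label{flip}
\end{equation}
Moreover, by (\ref{narrow}) and (\ref{loop}), the supply and all responses
are constant on loops of width at most $2w_0$.

The next lemma explains why decisions depend on two variables only. Given
a word $\pi$ of a loop, let $N_h^\top(\pi)$ be the loop of order $h$ whose
top has the same level and supply as $\pi$. Define $N_h^\bot(\pi)$
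likewise, with the bottom in place of the top. In general, these are not
subtables of the original loop.

\begin{lem} \label{lem:two}
Let $A$ be a feasible loop of order $j$, let $Z$ be any producer's
response on $A$, and let $h\le j$. For every word $\pi$, the loop
$N_h^\top(\pi)$ is feasible and $Z(\pi)\ge U(N_h^\top(\pi))$. If
$N_h^\bot(\pi)$ is feasible, then $Z(\pi)\le L(N_h^\bot(\pi))$.
\end{lem}
\pf
We first establish two claims about moves within $A$.
\begin{itemize}
\item[(i)] If $N_h^\top(\pi^\uparrow)$ is feasible, then $N_h^\top(\pi)$ is
feasible and its prices are no higher.
\item[(ii)] If $N_h^\bot(\pi)$ is feasible, then
$N_h^\bot(\pi^\downarrow)$ is feasible and its prices are no higher.
\end{itemize}
In (i), $\pi^\uparrow$ and $\pi$ are the tops of $B^+$ and $B^-$ for a
subtable $B$. If $h$ is at most the order of $B^+$, then the two loops are
corresponding subtables of $B^+$ and $B^-$, and
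Theorem~\ref{thm:order}.(I) applies. Otherwise, $B^+$ is a top-aligned
subtable of $N=N_h^\top(\pi^\uparrow)$ with partner $B^-$.
Theorem~\ref{thm:order}.(III) then gives
$Y_A(\pi)\ge Y_{\widehat N}(\top)$. The supplies of $N_h^\top(\pi)$ are
thus at least those of $\widehat N$, and (i) follows from
Theorem~\ref{thm:order}.(II). The proof of (ii) is the same, with
$N=N_h^\bot(\pi)$, because $\pi$ and $\pi^\downarrow$ are the bottoms of
some $B^+$ and $B^-$.

Up moves lead from any word to $\top$, and $N_h^\top(\top)$ is a subtable
of $A$. Hence, (i) shows that every $N_h^\top(\pi)$ is feasible. Let $M$ be
the cell that contains $\pi$, let $g$ be its order and let $\pi'$ be its
top. By (i), $U(N_h^\top(\pi))\le U(N_h^\top(\pi'))$. There are three
cases.

If $h\le g$, then $U(N_h^\top(\pi'))\le U(M)\le Z(\pi)$.

If $h>g$ and $M=B^+$ for a subtable $B$, then the producer is active on
$B=N_{g+1}^\top(\pi')$. Hence $M$ is also the top cell of
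$N_h^\top(\pi')$, and $U(N_h^\top(\pi'))=U(M)=Z(\pi)$.

If $h>g$ and $M=B^-$, then (i) and the identity $M=N_g^\top(\pi')$ give
\[
Z(\pi)=L(M)=U(M)\vee L(M)\ge U\bigl(N_g^\top(\pi)\bigr)\vee
L\bigl(N_g^\top(\pi)\bigr).
\]
Let $M'$ be the top cell of $N_h^\top(\pi)$, so that
$U(N_h^\top(\pi))=U(M')$. If $M'$ has order at most $g$, then
$U(M')\le U(N_g^\top(\pi))$. Otherwise, $U(M')\le L(N_g^\top(\pi))$ by
Lemma~\ref{lem:idle}.(I). This proves the first inequality of the lemma.

For the second one, let $\pi'$ be the bottom of $M$. By (ii),
$N_h^\bot(\pi')$ is feasible and
$L(N_h^\bot(\pi'))\le L(N_h^\bot(\pi))$. If $h\le g$ or $M$ is a lower
half, then $Z(\pi)\le L(N_h^\bot(\pi'))$, as above. In the remaining case,
\[
Z(\pi)=U(M)\wedge L(M)\le U\bigl(N_g^\bot(\pi)\bigr)\wedge
L\bigl(N_g^\bot(\pi)\bigr)\le L\bigl(N_h^\bot(\pi)\bigr),
\]
where the last step follows by considering the bottom cell of
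$N_h^\bot(\pi)$.
\eop

\section{The solution to Problem~\ref{VP}}
\label{sec:VP}

From now on, $K$ is a generic constant that depends on neither $\eps$ nor
$i$. The following estimate ensures that the supply at one end of a loop
still identifies the loop in the limit as $\eps\downarrow0$.

\begin{lem} \label{lem:harnack}
Let $A$ and $A'$ be feasible loops on the same window, of width at most
$\overline w$, such that $\Delta:=Y_{A'}-Y_A\ge0$. There exists
$K=K(\overline w)$ such that
\[
\max\Delta\le q(A')-q(A)\le K\bigl(\Delta(\top)\wedge\Delta(\bot)\bigr).
\]
\end{lem}
\pf
The first inequality follows from (\ref{Yq}) and
Lemma~\ref{lem:resp}.(III). For the second one, we may assume that
$Y_{A'}\le2Y_A$, by inserting intermediate loops and adding the resulting
inequalities. Let $\underline y=Y_A(\bot)$. Feasibility and (\ref{flip})
give
\begin{equation}
\int U_i(A')\,\di\nu\le\int U_i(A)\,\di\nu\le Y_A(\top)
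\le e^{\overline w/\gamma}\underline y. \label{mass}
\end{equation}
For corresponding subtables $B$ and $B'$, homogeneity implies that
\begin{equation}
z_i^\pm(B')\le z_i^\pm(B)\le z_i^\pm(B')
\Bigl(1+K\underline y^{-1}\max_B\Delta\Bigr). \label{ratio}
\end{equation}
It follows that
$q(A')-q(A)=\Delta(\top)+\int(U_i(A)-U_i(A'))\,\di\nu\le K\max\Delta$. It
remains to bound $\max\Delta$.

Let $A_g$ and $A_g'$ be the top-aligned subtables of order $g$, let
$d_g=\max_{A_g}\Delta$, and let $Z_i\ge Z_i'$ be the responses on them with
parameter $0$. For any word $\pi$ of $A_g$, (\ref{Yq}) gives
\[
\Delta(\pi)-\Delta(\top)=\int\Bigl(Z_i'(\pi)-Z_i'(\top)+Z_i(\top)
-Z_i(\pi)\Bigr)\,\di\nu.
\]
Let $g_i$ be the order of the top cell of producer~$i$ in $A$. If
$g_i\ge g$, then $Z_i$ is constant and the integrand is non-positive. If
$g_i<g$, then the integrand is at most
\[
U_i(A_g)-U_i(A_g')\le z_i^+(A_{g_i})-z_i^+(A_{g_i}')
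\le K\underline y^{-1}U_i(A)\,d_{g_i}.
\]
Consequently,
\[
d_g\le d_0+\sum_{h<g}\vartheta_hd_h,\quad\text{where}\quad
\vartheta_h=K\underline y^{-1}\int_{\{g_i=h\}}U_i(A)\,\di\nu.
\]
By (\ref{mass}), $\sum_h\vartheta_h\le K$. The discrete Gronwall inequality
now gives $\max\Delta\le K\Delta(\top)$.

For the bottom, we use bottom-aligned subtables, and we let $g_i$ be the
order of the bottom cell in $A'$. The integrand for
$\Delta(\pi)-\Delta(\bot)$ is
$Z_i'(\pi)-Z_i'(\bot)+Z_i(\bot)-Z_i(\pi)$. It is non-positive if
$g_i\ge g$. If $g_i<g$, then it is at most
\[
L_i(A_g)-L_i(A_g')\le z_i^-(A_{g_i})-z_i^-(A_{g_i}')
\le K\underline y^{-1}U_i(A')\,d_{g_i},
\]
because $z_i^-(A_{g_i}')=L_i(A')<U_i(A')$. We conclude as before.
\eop

We next record some asymptotics. For $u,v>0$, the discounted probabilities
that $x-x_0$ leaves $]{-v},u[$ at $u$ and at $-v$ are
\[
\frac{e^{n_rv}-e^{m_rv}}{e^{n_r(u+v)}-e^{m_r(u+v)}}\quad\text{and}\quad
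\frac{e^{-m_ru}-e^{-n_ru}}{e^{-m_r(u+v)}-e^{-n_r(u+v)}}.
\]
Let $F_r^+(A)=G_A(\top)/\eps$ and $F_r^-(A)=G_A(\bot)/\eps$, where $G_A$ is
computed with the rate $r\in\rcal$. Suppose that the width $w$ of $A$ lies
in a compact subset of $]0,\infty[$. Expanding the two formulae above, we
obtain
\begin{equation}
\begin{split}
\eps^{-1}\bigl(k-H_A(\top)\bigr)&=kb_r^+(w)-\ell a_r^+(w)+O(\eps),\\
\eps^{-1}\bigl(\ell-H_A(\bot)\bigr)&=\ell b_r^-(w)-ka_r^-(w)+O(\eps).
\end{split} \label{Hasym}
\end{equation}
A downward exit from $A^+$ leads to $\bot$, and an upward exit from $A^-$
leads to $\top$. The strong Markov property therefore gives
\begin{equation}
F_r^\pm(A)=F_r^\pm(A^\pm)+\eps\bigl(a_r^\pm(w)+O(\eps)\bigr)F_r^\mp(A).
\label{Frec}
\end{equation}
If the supply is constant on $A$, then the identity
$(r-\mu)\EXP\int_0^\tau e^{-rt}X_t\,\di t=X_0-\EXP[e^{-r\tau}X_\tau]$,
applied to the exit time $\tau$, gives
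\begin{equation}
F_r^+(A)=S_A(\top)\bigl(f_r^+(w)+O(\eps)\bigr)\quad\text{and}\quad
F_r^-(A)=S_A(\bot)\bigl(f_r^-(w)+O(\eps)\bigr). \label{Fconst}
\end{equation}

We also need two bounds that are uniform in the width. If $A$ is a
feasible loop and $B$ is a top-aligned subtable of width $w\ge w_0/2$,
then
\begin{equation}
K^{-1}\le\frac{U_i(A)}{S_A^{\kappa_i}(\top)}\le K\quad\text{and}\quad
0\le\frac{U_i(A)-U_i(B)}{S_A^{\kappa_i}(\top)}\le Ke^{-w/K}. \label{tail}
\end{equation}
Indeed, on any top-aligned subtable with exit time $\tau$, we have
$G(\top)\le S_A(\top)(1-\EXP e^{-r\tau})/r$ and
$k-H(\top)\ge k(1-\EXP e^{-r\tau})$, which gives the upper bound on
$U_i(A)$. For widths of at least $w_0/2$, the quantities $F^+/S_A(\top)$
and $(k-H(\top))/\eps$ lie in $[K^{-1},K]$, by the exit formulae,
(\ref{Fconst}) and the inequality $Y_A\le Y_A(\top)$. This gives the lower
bound. When $B$ is enlarged, these two quantities change by at most
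$Ke^{-w/K}$, because the discounted probability of leaving $B$ downwards
from $\top$ is at most $K\eps e^{-w/K}$. This gives the last bound.

\begin{thm} \label{thm:VP}
Problem~\ref{VP} has a unique solution. Let $\eps\downarrow0$ along a
sequence, and let $A^\eps$ be feasible loops whose windows converge to
$[x-w,x]$, where $w\ge w_0$. If either their top or their bottom supplies
converge, then both do. The respective limits $y^+\ge\eta^+(x,w)$ and
$y^-\ge\eta^-(x-w,w)$ satisfy (\ref{balance}), and
\[
U_i(A^\eps)\to U_i(x,y^+,w)\quad\text{and}\quad
L_i(A^\eps)\to L_i(x-w,y^-,w).
\]
The quantities $F_r^\pm(A^\eps)$ converge in the same way. If
$q(A^\eps)=0$, then $y^+=\eta^+(x,w)$ and $y^-=\eta^-(x-w,w)$.
\end{thm}
\pf
{\em Compactness.}
Parametrise the feasible loops by their lowest level $\ux$, their width
$w\ge w_0/2$ and their slack $q\ge0$. On compact sets of parameters, all
supplies lie in $[K^{-1},K]$ by (\ref{tail}), (\ref{flip}) and the
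definition of the slack. We claim that $Y_A(\top)$, $Y_A(\bot)$ and
$F_r^\pm(A)$ are Lipschitz in $(\ux,w,q,r)$ on such sets, uniformly in
$\eps$.

For $q$, this follows from Lemma~\ref{lem:harnack}. For $\ux$, it follows
from Theorem~\ref{thm:order}.(II), which implies that
$e^{-\eps/\gamma}Y_A\le Y_{\widehat A}\le Y_A$. For $r$, it follows from
the bound $\EXP\tau^2\le K\eps$ for the exit time of a walk that starts at
an end of the window. For $w$, we compare $A$ with $A^+$. By (\ref{flip})
and (\ref{Frec}), the four quantities differ by $O(\eps)$ between these
two loops. Their slacks also differ by $O(\eps)$, because
(\ref{Hasym}) and (\ref{Frec}) give
$0\le U_i(A)-U_i(A^+)\le|z_i^+(A)-z_i^+(A^+)|\le K\eps$. This proves the
claim.

{\em Existence.}
By the Arzel\`a--Ascoli theorem, the four quantities converge locally
uniformly along a subsequence. By Lemma~\ref{lem:harnack}, the limits of
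$Y_A(\top)$ and $Y_A(\bot)$ are increasing bi-Lipschitz functions of
$q\in[0,\infty[$. We define $\eta^+$ and $\eta^-$ to be their values at
$q=0$. We then express the limit of $F_r^+$ as a function of the top level,
the top supply and the width, and we do the same for $F_r^-$ at the bottom.

The convergence of $U_i$ and $L_i$ to (\ref{U}) and (\ref{L}) follows from
(\ref{zpm}) and (\ref{Hasym}). Here, widths below $w_0$ play no role, by
(\ref{narrow}) and Lemma~\ref{lem:idle}.(I). The functions $\eta^\pm$ are
increasing in $w$ because aligned subtables of feasible loops are feasible.
In condition (I) of the problem, monotonicity follows from
Lemma~\ref{lem:loop}, boundedness from (\ref{flip}) and (\ref{Fconst}), and
the Lipschitz property from Lemma~\ref{lem:harnack}. Passing to the limit
in (\ref{loop}) and using (\ref{swing}), we obtain (\ref{balance}) for every
$q\ge0$. This equation has no other solutions because the difference of
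its two sides is strictly monotone in each of $y^+$ and $y^-$, so (II)
holds. Summing (\ref{Frec}) over aligned subtables, starting from
(\ref{Fconst}) at width $\eps\lceil w_0/\eps\rceil$, gives Riemann sums
that converge to (III). Finally, (IV) is the limit of the identity $q=0$.

{\em Uniqueness.}
Consider two solutions, the second of which we mark by a tilde. Restrict
attention to arguments whose window, namely, $[x-w,x]$ for $F^+$ and
$[x,x+w]$ for $F^-$, lies in a fixed compact interval. Let $d(w)$ be the
supremum of $|\ln F_r^\pm-\ln\widetilde F_r^\pm|$ over $r\in\rcal$ and over
all such arguments that have width at most $w$ and belong to the domains of
both solutions. By (I), $d$ is bounded.

The $U_i$ are uniformly bounded there, and
$(U_i-L_i)^+=U_i-U_i\wedge L_i$. The right-hand sides of the two versions of
(\ref{balance}) therefore differ by at most $Kd(w)$ at common arguments.
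Fix $y^+$ in the common domain. The larger of $y^\downarrow$ and
$\widetilde y^\downarrow$ also lies in the common domain. The difference of
the two sides of (\ref{balance}) has slope at most $-1$ in $y^-$, so
evaluating both versions at this larger point gives
$|y^\downarrow-\widetilde y^\downarrow|\le Kd(w)$. Similarly,
$|y^\uparrow-\widetilde y^\uparrow|\le Kd(w)$.

Using (I), and comparing at the larger point again, we see that the
logarithms of the two integrands in (\ref{volt+}), or in (\ref{volt-}),
differ by at most $Kd(u)$. These integrands are at most $Ky^{-\gamma}$
because $0\le y^+-y^-\le K$ and $\eta^-$ is bounded away from $0$. The
left-hand sides are at least $y^{-\gamma}/K$. Hence
$d(w)\le K\int_{w_0}^wd(u)\,\di u$, and $d=0$ by Gronwall's lemma. As
$y-\int U_i(x,y,w)\,\di\nu$ is strictly increasing in $y$, (IV) implies
that $\eta^+=\widetilde\eta^+$, and then (II) implies that
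$\eta^-=\widetilde\eta^-$.

Uniqueness shows that there was no need to pass to a subsequence.
\eop

\section{The limit of the lattice economies}
\label{sec:limit}

Let $\eps\downarrow0$ along a fixed sequence and write
$z_i=c_i^{\alpha_i}$. For each lattice point $\ox$, let $R_{\ox}$ be the
unique loop of order $\lceil\eps^{-2}\rceil$ with top level $\ox$ such that
\begin{equation}
Y_{R_{\ox}}(\top)=\int z_i\vee U_i(R_{\ox})\,\di\nu. \label{root}
\end{equation}
This loop is feasible. If $z_i>0$, then $\ell_i=0$ and $L_i=\infty$.
Therefore, $Z_i^{z_i}=z_i\vee Z_i^0$ on $R_{\ox}$ for all $i$, and
Lemma~\ref{lem:clear} shows that
\begin{equation}
Y_{R_{\ox}}=\int z_i\vee Z_{i,R_{\ox}}^0\,\di\nu. \label{rootclear}
\end{equation}
The loop $\widehat R_{\ox}$ has slack $\int(z_i-U_i(R_{\ox}))^+\,\di\nu$, and
its prices are no higher than those of $R_{\ox}$. Its top supply is thus at
most $\int z_i\vee U_i(\widehat R_{\ox})\,\di\nu$, so its supplies are at
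most those of $R_{\ox-\eps}$. It follows that
$S_{R_{\ox-\eps}}\le S_{R_{\ox}}$. By (\ref{rootclear}) and
Lemma~\ref{lem:resp}.(III), the supplies are ordered in the same way. Hence
\begin{equation}
S_{R_{\ox-\eps}}\le S_{R_{\ox}}\le e^\eps S_{R_{\ox-\eps}}.
\label{rootmono}
\end{equation}

The lattice economy starts at the top of $R_{x_0}$ and follows the moves of
$x^\eps$. An up move from the top of $R_{\ox}$ leads to the top of
$R_{\ox+\eps}$. The economy is frozen at the time $\zeta^\eps$ of the first
down move from $\bot$. This requires $x$ to fall by at least $1/\eps$ from
its maximum, so $\zeta^\eps\to\infty$. We denote by $Y^\eps$, $S^\eps$ and
$Z_i^{0,\eps}$ the supply, the price and the response with parameter $0$ at
the current word, and we set $Z_i^\eps=z_i\vee Z_i^{0,\eps}$.

\begin{thm} \label{thm:limit}
The function $\eta$ is finite. Almost surely, $Y^\eps$ and all of the
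$Z_i^{0,\eps}$ converge locally uniformly to strictly positive continuous
processes $Y^\star$ and $Z_i^\circ$. The processes $Y^\star$ and
$Z_i^\star=z_i\vee Z_i^\circ$ satisfy $Y^\star=\int Z_i^\star\,\di\nu$,
$Y^\star\ge\eta(x)$, (\ref{band}) and Theorem~\ref{thm:main}.(III).
Furthermore, $Z_i^\star(0)=z_i\vee\Psi_i(x_0,Y_0^\star)$, and $Z_i^\star$ is
decreasing (respectively, increasing) near any time at which the first
(respectively, second) inequality in (\ref{band}) is strict.
\end{thm}
\pf
{\em Step 1: equicontinuity.}
By (\ref{flip}) and (\ref{rootmono}), one move changes $\ln Y^\eps$ by at
most $\eps/\gamma$. It also changes $\ln Z_i^{0,\eps}$ by at most
$\kappa_i\eps$. Indeed, an up move to the top of a subtable $B$ on which
the producer is active takes the response from a value of at least
$U_i(B^-)$ up to $U_i(B^+)\le e^{\kappa_i\eps}U_i(B^-)$. Down moves are
symmetric, and new maxima are covered by (\ref{rootmono}).

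Suppose that the range of $x^\eps$ over $[s,t]$ has length at most $2w_0$.
At each time $u\in[s,t]$, the current word lies in a subtable whose window
is the range of $x^\eps$ over $[s,u]$. This follows by induction, because
an exit from a subtable of order $h$ leads to a word that ends with $h+1$
equal letters. Supplies and responses are constant on these subtables, so
they change only when the range grows. The oscillations of $\ln Y^\eps$ and
$\ln Z_i^{0,\eps}$ over $[s,t]$ are therefore at most $K$ times that of
$x^\eps$.

{\em Step 2: convergence.}
Let $\ox^\eps\to\ox$. By (\ref{root}) and (\ref{tail}), the top supplies of
$R_{\ox^\eps}$ stay in a compact subset of $]0,\infty[$. Let $y$ be a limit
point. Theorem~\ref{thm:VP}, applied to top-aligned subtables, gives
$y\ge\eta(\ox)$, so $\eta$ is finite. Together with (\ref{tail}), it also
gives $U_i(R_{\ox^\eps})\to\Psi_i(\ox,y)$ along the relevant subsequence.
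Hence $y=\int z_i\vee\Psi_i(\ox,y)\,\di\nu$. This equation has at most one
solution in $[\eta(\ox),\infty[$, so the whole sequence converges. In
particular, this settles time $0$.

Given $t>0$, define $t_n^\eps$ and $\xi_n^\eps$ as in (\ref{extrema}), using
only the times $\tau_0,\tau_1,\ldots$ that lie in $[0,t]$. At time
$t_0^\eps$, the economy is at the top of $A_0=R_{\xi_0^\eps}$. From then
until time $t$, it stays in the top-aligned subtable $A_1$ with window
$[\xi_1^\eps,\xi_0^\eps]$, and it is at the bottom of $A_1$ at time
$t_1^\eps$. After that, it stays in the bottom-aligned subtable $A_2$ of
$A_1$ with window $[\xi_1^\eps,\xi_2^\eps]$, and so on. By (\ref{ends}),
\begin{equation}
Z_i^\eps(t_n^\eps)=\begin{cases}
Z_i^\eps(t_{n-1}^\eps)\vee U_i(A_n),&n\ge2\text{ even},\\
Z_i^\eps(t_{n-1}^\eps)\wedge L_i(A_n),&n\text{ odd},\end{cases}
\label{latrec}
\end{equation}
and the same is true of $Z_i^{0,\eps}$.

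For fixed $t$, the local extreme values of $x$ on $[0,t]$ are almost surely
distinct. Each extremum in (\ref{extrema}) is then attained only once, so
$t_n^\eps\to t_n$ and $\xi_n^\eps\to\xi_n$ for every $n$. Each $A_n$ shares
an end with $A_{n-1}$. Successive applications of Theorem~\ref{thm:VP} thus
show that the supplies and the responses at the times $t_n^\eps$ converge
for as long as $w_n\ge2w_0$. They no longer change once $w_n<2w_0$. We
therefore have almost sure convergence at all rational times, on an event
that does not depend on $i$. Step~1 upgrades this to locally uniform
convergence. The identity $Y^\star=\int Z_i^\star\,\di\nu$ follows from
(\ref{rootclear}) by dominated convergence.

{\em Step 3: proof of (\ref{band}).}
Fix any $t\ge0$ and $w\ge w_0$. Let $A$ be the subtable of order
$h=\lceil w/\eps\rceil$ that contains the current word $\pi$.
Lemma~\ref{lem:two} and Theorem~\ref{thm:VP} give
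$Y_t^\star\ge\eta^+(x_t,w)$ and $Z_i^\star(t)\ge U_i(x_t,Y_t^\star,w)$. This
proves that $Y_t^\star\ge\eta(x_t)$, as well as the first inequality in
(\ref{band}).

Now suppose that $(x_t,Y_t^\star,w)\in\dcal^-$. The loop $N_h^\bot(\pi)$ may
narrowly fail to be feasible, so we perturb it. Given $\vartheta\in\,]0,1[$,
let $A'$ be the loop on the window of $A$ with slack $q(A)+\vartheta$.
Consider the chain that starts with $A$ and continues with those $A_n$ that
are strictly contained in $A$, up to its first member of width at most
$2w_0$. Each member shares an end with its predecessor, and supplies are
constant on the last one. The length of the chain is bounded as
$\eps\downarrow0$, because $x$ is uniformly continuous on $[0,t]$. Applying
Lemma~\ref{lem:harnack} to each member and its counterpart in $A'$, we
obtain
\[
Y_{A'}(\pi)-Y_A(\pi)\ge\vartheta/K\quad\text{and}\quad
0\le Y_{A'}-Y_A\le\vartheta,
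\]
where $K$ now depends on the path, $t$ and $w$, but not on $\vartheta$.

Let $N$ be the loop $N_h^\bot(\pi)$ formed from $A'$. Since
$Y_t^\star\ge\eta^-(x_t,w)$, the first of these bounds and the last
statement of Theorem~\ref{thm:VP} imply that $N$ is feasible for small
$\eps$. By the second bound, Lemma~\ref{lem:resp}.(III) and
Lemma~\ref{lem:two} applied to $A'$, we have
$Z_i^\eps(t)\le(1+K\vartheta)L_i(N)$. As $L_i$ is decreasing in $y$, it
follows that $Z_i^\star(t)\le(1+K\vartheta)L_i(x_t,Y_t^\star,w)$. Letting
$\vartheta\downarrow0$ completes the proof of (\ref{band}).

{\em Step 4: trading times.}
Suppose that $Z_i^\star$ is not decreasing on any neighbourhood of $t$. Along
a subsequence, $Z_i^\eps$ then jumps upwards at times that converge to $t$.
Just after such a jump, the economy is at the top of a feasible loop $B$ of
width greater than $2w_0$, and $Z_i^\eps=U_i(B)$. Theorem~\ref{thm:VP},
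together with (\ref{tail}) if the widths are unbounded, gives
$Z_i^\star(t)\le\Psi_i(x_t,Y_t^\star)$. Just after a downward jump, the
economy is at the bottom of such a loop and $Z_i^\eps=L_i(B)$. In this case,
the widths are bounded by the range of $x^\eps$ so far. The same argument
then gives $Z_i^\star(t)\ge\Phi_i(x_t,Y_t^\star)$ if $Z_i^\star$ is not
increasing on any neighbourhood of $t$.

{\em Step 5: proof of (\ref{recursion}).}
Set $y_n=Y_{t_n}^\star$ and $z_{i,n}=Z_i^\star(t_n)$. The case $n=0$ was
treated in Step~2. For odd $n$, the limit of (\ref{latrec}) gives
$z_{i,n-1}\wedge\Phi_i(\xi_n,y_n)\le z_{i,n}\le z_{i,n-1}$, while
(\ref{band}) gives $z_{i,n}\le\Phi_i(\xi_n,y_n)$. The case of even $n$ is
symmetric. Each $y_n$ is uniquely determined because $\Psi_i$ and $\Phi_i$
are decreasing in $y$. The remaining claim was shown in Step~2.
\eop

\section{The solution to the producers' control problems}
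\label{sec:opt}

We define $S^\star=X(Y^\star)^{-\gamma}$,
$P^\star=(S^\star)^{1/(1+\beta)}$ and
$C_i^\star=(Z_i^\star)^{1/\alpha_i}$, with $C_i^\star(0-)=c_i$.

\begin{thm} \label{thm:opt}
For every $i\in I$, the process $C_i^\star$ belongs to $\acal_i$ and
maximises $J^{(i)}(\,\cdot\mid P^\star)$ over $\acal_i$. The maximum is
finite.
\end{thm}
\pf
We fix $i$ and drop it from the notation. Define the marginal profit and the
marginal value of capacity by
\[
\Pi_t=\alpha S_t^\star(C_t^\star)^{\alpha-1}\quad\text{and}\quad
v_t=\EXP\biggl[\int_t^\infty e^{-r(s-t)}\Pi_s\,\di s\Bigm|\fcal_t\biggr].
\]
We first show that $\Pi$ is bounded, that $C^\star$ has finite variation and
that
\begin{equation}
\ell\le v\le k,\quad(k-v)\,\di C^{\star+}=0\quad\text{and}\quad
(v-\ell)\,\di C^{\star-}=0. \label{FOC}
\end{equation}

Suppose that $c=0$. In the lattice economy, let $v^\eps$ be the value of
$V_M^z$ at the current word, where $M$ is the current cell and $z$ is the
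response on it. Set $v^\eps=\ell$ at time $\zeta^\eps$. By
Lemma~\ref{lem:idle}.(I), $\ell\le v^\eps\le k$. An up move that leaves a
cell arrives at the top of a subtable on which the producer is active, or
at the top of the next loop $R_{\ox}$. In either case, it arrives at the top
of a cell $M$ on which the response is $z^+(M)$, so $v^\eps=k$ there. The
same is true at time $0$. Likewise, $v^\eps=\ell$ after a down move that
leaves a cell.

The exit values in (\ref{V}) are therefore the actual values of $v^\eps$, and
\[
e^{-r\tau_n}v_{\tau_n}^\eps=\EXP\biggl[\int_{\tau_n}^{\zeta^\eps}e^{-rs}
\Pi_s^\eps\,\di s+e^{-r\zeta^\eps}\ell\Bigm|\fcal_{\tau_n}\biggr]
\quad\text{on }\{\tau_n\le\zeta^\eps\},
\]
where $\Pi^\eps=\alpha S^\eps(Z^\eps)^{-1/\kappa}$. The current word always
lies in a subtable $B$ whose width is between $w_0$ and $2w_0$. The producer
is idle on $B$, so $Z^\eps\ge U(B)\ge(S^\eps)^\kappa/K$ by (\ref{tail}).
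Hence $\Pi^\eps\le K$ and $\Pi\le K$.

The process $v$ has a continuous version because $\Pi$ is adapted to the
Brownian filtration. Bounded convergence and Doob's inequality imply that
$v^\eps\to v$ locally uniformly, almost surely along a subsequence. Thus
$\ell\le v\le k$ and $v_0=k$. If $v<k$ on a compact interval, then $Z^\eps$
has no upward jump there for small $\eps$, so $C^\star$ is decreasing there.
Similarly, $C^\star$ is increasing on intervals where $v>\ell$. As $\ell<k$,
the process $C^\star$ is monotone near every time. It therefore has finite
variation, and (\ref{FOC}) holds.

If $c>0$, then $\ell=0$, and the preceding argument applies to the process
$C^\circ=(Z^\circ)^{1/\alpha}$, which is increasing by (\ref{rootmono}). The
marginal profit of $C^\star=c\vee C^\circ$ is at most that of $C^\circ$, and
the two agree from the time at which $C^\circ$ reaches $c$. Hence
(\ref{FOC}) holds in this case too.

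We next prove admissibility. Let $s$ be the top price of $R_{\ox}$ and let
$0<\kappa'<\ok$. If $s\ge1$, then (\ref{root}), (\ref{tail}) and the
fact that $\ok$ is the essential supremum of the $\kappa_i$ show that the
top supply is at least $s^{\kappa'}/K$. Therefore,
$e^{\ox}\ge s^{1+\gamma\kappa'}/K$. Since the response with parameter $0$ is
at most $U(R_{\ox})\le Ks^\kappa$, we obtain
\[
C_t^\star\le K\bigl(1+\overline X_t^{\,\theta}\bigr),\quad\text{where}\quad
\overline X_t=\sup_{u\le t}X_u\quad\text{and}\quad
\theta=\frac{1+\ok}{1+\gamma\kappa'}.
\]
By (\ref{growth}), we can choose $\kappa'$ so that $\theta<n_r$. At an
independent exponential time with rate $r$, the variable
$\ln(\overline X/X_0)$ is exponential with parameter $n_r$. Hence
\[
\EXP\Bigl[\sup_te^{-rt}\overline X_t^{\,\theta}\Bigr]
\le r\EXP\int_0^\infty e^{-rt}\overline X_t^{\,\theta}\,\di t<\infty.
\]
The process $e^{-rt}v_t+\int_0^te^{-ru}\Pi_u\,\di u$ is a continuous
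martingale. For $T$ in a localising sequence, integration by parts gives
\[
\EXP\int_{[0,T]}e^{-rt}v_t\,\di C_t^\star
=\EXP\biggl[e^{-rT}v_TC_T^\star+\int_0^Te^{-rt}\Pi_tC_t^\star\,\di t\biggr]
-cv_0\le K.
\]
By (\ref{FOC}) and the inequality
$\int_{[0,T]}e^{-rt}\,\di C_t^\star\ge-c$, the left-hand side is at least
$(k-\ell)\EXP\int_{[0,T]}e^{-rt}\,\di C_t^{\star+}-\ell c$. Thus $C^\star$ is
admissible. Its payoff is finite because
$S^\star(C^\star)^\alpha=\Pi C^\star/\alpha$.

Finally, let $C$ be admissible. Fubini's theorem and optional projection
give
\[
\EXP\int_0^\infty e^{-rt}\Pi_tC_t\,\di t
=cv_0+\EXP\int_{[0,\infty[}e^{-rt}v_t\,\di C_t.
\]
By concavity, $S^\star C^\alpha\le S^\star(C^\star)^\alpha+\Pi(C-C^\star)$.
Consequently,
\begin{align*}
J(C\mid P^\star)\le{}&cv_0+\EXP\int_0^\infty e^{-rt}
\bigl(S_t^\star(C_t^\star)^\alpha-\Pi_tC_t^\star\bigr)\,\di t\\
&-\EXP\int_{[0,\infty[}e^{-rt}\bigl((k-v_t)\,\di C_t^+
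+(v_t-\ell)\,\di C_t^-\bigr),
\end{align*}
with equality for $C=C^\star$. By (\ref{FOC}), the last expectation is
non-negative, and it vanishes for $C=C^\star$.
\eop

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

{\bf Parts (I)--(III).}
Part (I) follows from Theorems~\ref{thm:VP} and~\ref{thm:limit}. The
processes $C_i^\star$ are jointly measurable and adapted to the augmented
filtration of $X$, being limits of processes with these properties. They
clear the market by Theorem~\ref{thm:limit} and they are optimal by
Theorem~\ref{thm:opt}. They therefore form a competitive equilibrium with
$P^\star$. The other claims in (II) and (III) are contained in
Theorem~\ref{thm:limit}.
\medskip

\noindent {\bf Part (IV).}
Let $\ell_i=0$ and $r=r_i$. The producer is idle on every table, so the
maximum in (\ref{U}) is attained at $u=w$. Since $b_r^+(\infty)=n_r$,
\[
\Psi_i(x,y)=\bigl(\alpha_iF_r^+(x,y,\infty)/(k_in_r)\bigr)^{\kappa_i}.
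\]
Direct calculation shows that $(f_r^+)'(u)=a_r^+(u)e^{-u}f_r^-(u)$ and
$f_r^+(\infty)=(n_r-1)/(r-\mu)$. Writing $y(u)=y^\downarrow(x,y,u)\le y$, we
deduce from (\ref{volt+}) that
\[
F_r^+(x,y,\infty)-\frac{n_r-1}{r-\mu}\,e^xy^{-\gamma}
=\int_{w_0}^\infty a_r^+(u)\Bigl(F_r^-\bigl(x-u,y(u),u\bigr)
-e^{x-u}y^{-\gamma}f_r^-(u)\Bigr)\,\di u.
\]
The supplies of a feasible loop lie between those of its ends, and they
equal the bottom supply on bottom-aligned subtables of width at most $2w_0$.
By (\ref{Fconst}), the last bracket is therefore at least
$e^{x-u}(y(u)^{-\gamma}-y^{-\gamma})f_r^-(w_0)\ge0$, and it vanishes if
$y(u)=y$. This proves (\ref{myopic}). As $y(\cdot)$ is continuous, equality
holds if and only if $y(u)=y$ for all $u\ge w_0$.

If $\iota(\ell>0)=0$, then $y(u)=y$ for all $u$ by (\ref{balance}).
Conversely, suppose that $y(u)=y$ for all $u$. Then
$F_{r'}^-(x-u,y,u)=e^{x-u}y^{-\gamma}f_{r'}^-(u)$ for every $r'\in\rcal$,
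and this tends to $0$ as $u\uparrow\infty$. For a producer $j$ with
$\ell_j>0$, the denominator in (\ref{L}) tends to $-m_{r_j}\ell_j>0$. Hence
$L_j(x-u,y,u)\to0$, whereas $U_j(x,y,u)\ge U_j(x,y,w_0)>0$. By Fatou's
lemma, this is compatible with (\ref{balance}) only if $\iota(\ell>0)=0$.
\medskip

\noindent {\bf Part (V).}
Let $r$ be the common discount rate, and write
$\langle Q\rangle=\EXP\int_0^\infty e^{-rt}Q_t\,\di t$. We first show that
$\langle SY\rangle<\infty$ in every equilibrium. Each $\langle SZ_i\rangle$
is finite by Definition~\ref{de:equil}. Never trading yields a non-negative
payoff, and the expected net cost of $C_i$ is at least
$k_i(r\langle C_i\rangle-c_i)$. Therefore,
$\langle C_i\rangle\le K(1+\langle SZ_i\rangle)$.

Let $Y^{(n)}\le Y$ be the $\nu$-integral of $Z_i$ over
$\{i\mid\langle SZ_i\rangle\le n\}$. The inequality
$Z_i^{1/\oa}\le1+C_i$ and Jensen's inequality give
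\[
\bigl\langle(Y^{(n)})^{1/\oa}\bigr\rangle
\le K+K\bigl\langle SY^{(n)}\bigr\rangle
\le K+K\bigl\langle X(Y^{(n)})^{1-\gamma}\bigr\rangle,
\]
where the middle term is finite. By Young's inequality, the right-hand side
is at most
\[
K+\tfrac12\bigl\langle(Y^{(n)})^{1/\oa}\bigr\rangle
+K\bigl\langle X^{1/(1-\oa+\oa\gamma)}\bigr\rangle.
\]
The last term is finite by (\ref{growth}). All of these quantities are thus
bounded in $n$, and $\langle SY\rangle<\infty$ by monotone convergence.

Now consider two equilibria, the second of which we mark by a prime. Adding
the inequalities $J^{(i)}(C_i'\mid P)\le J^{(i)}(C_i\mid P)$ and
$J^{(i)}(C_i\mid P')\le J^{(i)}(C_i'\mid P')$, we obtain
\[
\langle SZ_i'\rangle+\langle S'Z_i\rangle
\le\langle SZ_i\rangle+\langle S'Z_i'\rangle.
\]
Integration with respect to $\nu$ gives $\langle(S-S')(Y-Y')\rangle\ge0$. By
(\ref{clear}), the integrand is strictly negative wherever $Y\ne Y'$. Hence
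$Y=Y'$ and $P=P'$ almost everywhere. Revenue is strictly concave in capacity
and the net cost is convex, so $C_i=C_i'$ almost everywhere for each $i$.
\eop

\end{document}
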